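\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\matnorm}[1]{\Vert#1\Vert_{{\rm Mat-}\gamma}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\begin{document}
\baselineskip 15pt

\title[Fej\'er means and $\gamma$-bounded representations]
{Fej\'er means and $\gamma$-bounded representations of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\pi$ be a $\gamma$-bounded representation of an amenable locally
compact group $G$ on a Banach space $X$. Le Merdy proved that $\pi$
extends to a homomorphism $w\colon C^*(G)\to B(X)$ which is matricially
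$\gamma$-bounded, with constant at most $\gamma(\pi)^2$. We give a short,
elementary proof of the full theorem. We approximate $w$ by explicit
finite sums of Fej\'er type, and we bound these sums by writing them as
products of scalar and diagonal matrices. Neither the Kalton-Weis spaces
nor the theory of Schur multipliers is needed.
\end{abstract}

\maketitle

\section{Introduction.}
By a theorem of Day and Dixmier, bounded Hilbert space representations of
an amenable group are similar to unitary ones, and so they extend to the
group $C^*$-algebra. Le Merdy \cite{LM1} showed that this extension
property persists on every Banach space once boundedness is strengthened
to $\gamma$-boundedness. The purpose of this note is to give a simpler
proof of his result.

In what follows, $G$ is a locally compact group with unit $e$ and $X$ is a
complex Banach space. A representation $\pi\colon G\to B(X)$ is a strongly
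continuous multiplicative map with $\pi(e)=I_X$. Fix independent standard
complex Gaussian variables $g_1,g_2,\ldots$, and equip $X^n$ with the norm
$$
\norm{x}_\gamma\,=\,\Bigl(\mathbb{E}\,\Bignorm{\sum_{j=1}^n g_jx_j}^2
\Bigr)^{\frac12},\qquad x=(x_1,\ldots,x_n).
$$
An $m\times n$ matrix $T$ with entries in $B(X)$ acts from $X^n$ to $X^m$,
and we write $\norm{T}_\gamma$ for the resulting operator norm. A set
$F\subset B(X)$ is called $\gamma$-bounded when
$$
\gamma(F)\,=\,\sup\bigl\{\norm{\diag(T_1,\ldots,T_n)}_\gamma\,:\,
n\geq 1,\ T_1,\ldots,T_n\in F\bigr\}
$$
is finite. A representation $\pi$ is called $\gamma$-bounded when its
range is, and we then put $\gamma(\pi)=\gamma(\pi(G))$.

The main theorem of \cite{LM1}, which is Theorem 4.4 there, says that a
representation $\pi$ of an amenable group is $\gamma$-bounded exactly when
it extends to a $\gamma$-bounded homomorphism $w$ on the group
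$C^*$-algebra. It also says that $w$ is then matricially $\gamma$-bounded,
with constant at most $\gamma(\pi)^2$. We prove all of this in Theorem
\ref{4Main}, with no restriction on $X$ and no countability or
unimodularity assumption on $G$.

We know of two earlier proofs. The original one carries out the
transference method of \cite{CW} in the $\ell$-spaces of Kalton and Weis
\cite{KW}. It requires the ideal property of these spaces, the stability
of $\gamma$-bounds under closed convex hulls, a pointwise multiplier
theorem, and a two-sided square function estimate whose lower half is
obtained by duality. (See \cite{Ha} for related transference results in
the same spaces.) The second proof, also due to Le Merdy
\cite[Cor. 3.4]{LM2}, shows that the coefficients of $\pi$ are completely
bounded Fourier multipliers. It rests on the Hilbert space factorization
of Schur multipliers, on the Bo\.zejko-Fendler theorem \cite{BF}, and on
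the fact that for amenable $G$ the predual of the multiplier space is the
group $C^*$-algebra. That method also applies to non-amenable groups and
to semigroups. For amenable groups, the conclusion stated in \cite{LM2} is
the existence of $w$ with $\norm{w}\leq\gamma(\pi)^2$, without its
$\gamma$-boundedness or the matricial estimate.

Our proof uses none of these tools. We cut a F\o lner set into finitely
many pieces, each lying in a right translate $Ut_p$ of a small
neighborhood $U$ of $e$, and we form the finite linear combination
(\ref{3Def}) of the operators $\pi(t_pt_q^{-1})$. It is a product of three
scalar matrices and two diagonal matrices with entries in $\pi(G)$, which
gives the bound $\gamma(\pi)^2$. It approximates the desired extension
because $\pi$ is strongly continuous. Only finite Gaussian sums occur, and
the scalar and matricial estimates are obtained together.

Several of the ideas involved are borrowed. Averaging over F\o lner sets
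is the basis of \cite{CW} and \cite{LM1}. For discrete $G$, our finite
sums are modelled on the maps in the usual proof that $C^*_\lambda(G)$ is
nuclear, see \cite[Sect. 2.6]{BO}. Alternating products of scalar and
diagonal matrices come from Blecher and Paulsen \cite{BP}, and the
relation between amenability and products with two diagonal factors is a
theme of Pisier's work \cite{Pis}. Placing a Hilbert space operator
between two $\gamma$-bounded multipliers is also the source of the
constant $\gamma(\pi)^2$ in \cite{LM1,LM2}. What we add is the observation
that sampling $\pi$ at finitely many points, as in Lemma \ref{3Approx},
makes the finite matrix argument sufficient for every amenable locally
compact group.

Section 2 contains definitions and one classical fact on Gaussian sums.
The finite sums are studied in Section 3, and the theorem is deduced in
Section 4.

\bigskip
We close this section by fixing some conventions. Integrals on $G$ are
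taken with respect to a left Haar measure. The measure of a Borel set $I$
is written $\vert I\vert$, and its indicator function $\chi_I$. Inner
products are linear in the first variable. Amenability will be used only
through F\o lner's condition (see \cite{EG} or \cite[Chap. 4]{Pat}): if
$G$ is amenable, $K\subset G$ is compact and $\varepsilon>0$, then there
is a compact set $V\subset G$ with $\vert V\vert>0$ and
\begin{equation}\label{1Folner}
\vert V\cap tV\vert\,\geq\,(1-\varepsilon)\vert V\vert,\qquad t\in K.
\end{equation}

\medskip
\section{Preliminaries on Gaussian norms and representations.}
Scalar matrices will be viewed as matrices over $B(X)$ whose entries are
multiples of $I_X$. The next lemma is classical (see
\cite[Cor. 12.17]{DJT}), and we include its standard proof.

\begin{lemma}\label{2Scalar}
Every scalar $m\times n$ matrix $a$ satisfies
$\norm{a}_\gamma\leq\norm{a\colon\ell^2_n\to\ell^2_m}$.
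\end{lemma}

\begin{proof}
After scaling and adding zero rows or columns, we may assume that $a$ is a
square contraction. If $a$ is unitary, then $(\sum_i a_{ij}g_i)_j$ has the
same distribution as $(g_j)_j$, so $\norm{ax}_\gamma=\norm{x}_\gamma$ for
all $x$. In general, the singular value decomposition gives
$a=u\diag(\cos\varphi_j)v$ with $u,v$ unitary and $\varphi_j$ real. Thus
$a$ is the average of the two unitaries
$u\diag(\exp(\pm\sqrt{-1}\,\varphi_j))v$.
\end{proof}

On $X^1=X$, the norm $\norm{\ }_\gamma$ is the original one. On $X^n$ we
have $\norm{x}_\gamma\leq\sum_j\norm{x_j}$. Hence if a net of $n\times n$
matrices $T_\iota$ over $B(X)$ converges strongly to $T$, entry by entry,
then
\begin{equation}\label{2Limit}
\norm{T}_\gamma\,\leq\,\sup_\iota\norm{T_\iota}_\gamma.
\end{equation}

The following terminology is that of \cite{KL,LM1}.

\begin{definition}\label{2Mat}
Let $w\colon A\to B(X)$ be a linear map on a $C^*$-algebra. Put
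$\gamma(w)=\gamma(\{w(a):\norm{a}\leq 1\})$ and
$$
\matnorm{w}\,=\,\sup\bigl\{\bignorm{[w(a_{ij})]}_\gamma\,:\,N\geq 1,\
\bignorm{[a_{ij}]}_{M_N(A)}\leq 1\bigr\}.
$$
The map $w$ is $\gamma$-bounded if $\gamma(w)<\infty$, and matricially
$\gamma$-bounded if $\matnorm{w}<\infty$.
\end{definition}

Considering diagonal matrices shows that
$\norm{w}\leq\gamma(w)\leq\matnorm{w}$.

A representation $\pi$ with bounded range induces a bounded homomorphism
$\sigma_\pi$ from the convolution algebra $L^1(G)$ into $B(X)$, given by
$$
\sigma_\pi(k)x\,=\,\int_G k(t)\pi(t)x\,dt,\qquad k\in L^1(G),\ x\in X.
$$
This applies to the left regular representation $\lambda$ on $L^2(G)$,
defined by $[\lambda(t)f](s)=f(t^{-1}s)$. The map $\sigma_\lambda$ is
contractive, and the norm closure of its range is the $C^*$-algebra
$C^*_\lambda(G)$. For amenable $G$, this is the group $C^*$-algebra
$C^*(G)$, see \cite[(4.21)]{Pat}. A bounded homomorphism
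$w\colon C^*_\lambda(G)\to B(X)$ is said to \emph{extend} $\pi$ when
$w\circ\sigma_\lambda=\sigma_\pi$. By density there is at most one such
$w$.

\medskip
\section{Fej\'er means of a representation.}
Let $\pi\colon G\to B(X)$ be a bounded representation. A \emph{tagged
subpartition} of $G$ is a finite family $\theta=(I_p,t_p)_{p=1}^n$, where
the $I_p$ are disjoint Borel sets with $0<\vert I_p\vert<\infty$ and the
$t_p$ are arbitrary points of $G$. Writing $V=I_1\cup\cdots\cup I_n$, we
define a linear map $w_\theta\colon B(L^2(G))\to B(X)$ by
\begin{equation}\label{3Def}
w_\theta(a)\,=\,\frac{1}{\vert V\vert}\,\sum_{p,q=1}^n
\langle a\chi_{I_q},\chi_{I_p}\rangle\,\pi(t_pt_q^{-1}).
\end{equation}
For example, if $G=\mathbb{Z}$, $I_p=\{p\}$ and $t_p=p$, then
$w_\theta(\sigma_\lambda(k))$ is the Fej\'er mean
$\sum_{\vert m\vert<n}(1-\vert m\vert/n)k(m)\pi(m)$.

We need two facts about these maps. The first one does not involve
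amenability, and the second one does not involve $\gamma$-boundedness.

\begin{lemma}\label{3Bound}
If $\pi$ is $\gamma$-bounded, then $\matnorm{w_\theta}\leq\gamma(\pi)^2$
for every $\theta$.
\end{lemma}

\begin{proof}
Put $f_p=\vert I_p\vert^{-\frac12}\chi_{I_p}$ and
$c_p=(\vert I_p\vert/\vert V\vert)^{\frac12}$. The $f_p$ are orthonormal,
$\sum_p c_p^2=1$, and
\begin{equation}\label{3Expand}
w_\theta(a)\,=\,\sum_{p,q}c_p\,\pi(t_p)\,\langle af_q,f_p\rangle\,
\pi(t_q^{-1})\,c_q.
\end{equation}
Let $[a_{ij}]\in M_N(B(L^2(G)))$ be a contraction. With
$1\leq p,q\leq n$ and $1\leq i,j\leq N$, define matrices $J$, $b$ and $D$
by
$$
J_{(p,i),j}=c_p\delta_{ij},\qquad
b_{(p,i),(q,j)}=\langle a_{ij}f_q,f_p\rangle,\qquad
D_{(p,i),(q,j)}=\delta_{pq}\delta_{ij}\,\pi(t_p).
$$
Then (\ref{3Expand}) says that
\begin{equation}\label{3Factor}
[w_\theta(a_{ij})]\,=\,J^*\,D\,b\,D^{-1}J.
\end{equation}
The scalar matrix $J$ is an isometry from $\ell^2_N$ into $\ell^2_{nN}$.
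The scalar matrix $b$ is a contraction, because it represents the
compression of $[a_{ij}]$ to $({\rm Span}\{f_1,\ldots,f_n\})^N$ in an
orthonormal basis. By Lemma \ref{2Scalar}, the norms $\norm{J}_\gamma$,
$\norm{J^*}_\gamma$ and $\norm{b}_\gamma$ are at most $1$. Finally $D$ and
$D^{-1}$ are diagonal with entries in $\pi(G)$, so $\norm{D}_\gamma$ and
$\norm{D^{-1}}_\gamma$ are at most $\gamma(\pi)$. The result follows from
(\ref{3Factor}).
\end{proof}

\begin{lemma}\label{3Approx}
If $G$ is amenable, there is a net $(\theta_\iota)_\iota$ of tagged
subpartitions such that
$w_{\theta_\iota}(\sigma_\lambda(k))\to\sigma_\pi(k)$ strongly for every
compactly supported $k\in L^1(G)$.
\end{lemma}

\begin{proof}
The indices are the triples $\iota=(K,U,\varepsilon)$, where $K\subset G$
is compact, $U$ is an open neighborhood of $e$ and $\varepsilon>0$. They
are directed by letting $K$ increase and $U,\varepsilon$ decrease. Given
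$\iota$, choose a compact set $V$ as in (\ref{1Folner}). Finitely many
right translates $Ut_p$ cover $V$, so we can split $V$ into finitely many
disjoint Borel sets $I_p\subset Ut_p$. We discard those of measure zero,
which changes neither $\vert V\vert$ nor $\vert V\cap tV\vert$, and we set
$\theta_\iota=(I_p,t_p)_p$.

Let $t\in K$. Since $\lambda(t)\chi_{I_q}=\chi_{tI_q}$, we have
$$
w_{\theta_\iota}(\lambda(t))\,=\,\sum_{p,q}
\frac{\vert I_p\cap tI_q\vert}{\vert V\vert}\,\pi(t_pt_q^{-1}).
$$
The coefficients are nonnegative, and their sum
$\vert V\cap tV\vert/\vert V\vert$ lies in $[1-\varepsilon,1]$. If the
coefficient of index $(p,q)$ is not zero, then $ut_p=tvt_q$ for some
$u,v\in U$, that is, $t_pt_q^{-1}=u^{-1}tv$. Therefore, for $x\in X$ and
$t\in K$,
\begin{equation}\label{3Error}
\bignorm{w_{\theta_\iota}(\lambda(t))x-\pi(t)x}\,\leq\,
\sup_{u,v\in U}\bignorm{\pi(u^{-1}tv)x-\pi(t)x}
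\,+\,\varepsilon\norm{\pi(t)x}.
\end{equation}

Now fix $x\in X$ and $k\in L^1(G)$ with compact support $K_0$. Eventually
$K\supset K_0$. Since $(u,v,t)\mapsto\pi(u^{-1}tv)x$ is continuous and
$K_0$ is compact, the right-hand side of (\ref{3Error}) tends to $0$
uniformly for $t\in K_0$. As the sum in (\ref{3Def}) is finite, we obtain
$$
w_{\theta_\iota}(\sigma_\lambda(k))x\,=\,
\int_G k(t)\,w_{\theta_\iota}(\lambda(t))x\,dt
\,\longrightarrow\,\int_G k(t)\pi(t)x\,dt,
$$
as required.
\end{proof}

\medskip
\section{The extension theorem for amenable groups.}

\begin{theorem}[Le Merdy]\label{4Main}
For a bounded representation $\pi\colon G\to B(X)$ of an amenable locally
compact group, the two conditions below are equivalent.
\begin{itemize}
\item[(i)] The representation $\pi$ is $\gamma$-bounded.
\item[(ii)] There is a $\gamma$-bounded homomorphism
$w\colon C^*_\lambda(G)\to B(X)$ extending $\pi$.
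\end{itemize}
When they hold, $w$ is matricially $\gamma$-bounded, and
$$
\gamma(\pi)\leq\gamma(w)\leq\matnorm{w}\leq\gamma(\pi)^2.
$$
\end{theorem}

\begin{proof}
Suppose that (ii) holds. For $t\in G$ and a compact neighborhood $U$ of
$e$, put $k_{t,U}=\vert U\vert^{-1}\chi_{tU}$. Then
$\norm{\sigma_\lambda(k_{t,U})}\leq 1$, and
$w(\sigma_\lambda(k_{t,U}))=\sigma_\pi(k_{t,U})$ tends strongly to
$\pi(t)$ as $U$ shrinks to $e$. Applying (\ref{2Limit}) to diagonal
matrices, we get $\gamma(\pi)\leq\gamma(w)$, and hence (i).

\smallskip
Suppose now that (i) holds, and let $[k_{ij}]$ be an $N\times N$ matrix of
compactly supported functions in $L^1(G)$. By Lemma \ref{3Approx},
$[\sigma_\pi(k_{ij})]$ is the entrywise strong limit of the matrices
$[w_{\theta_\iota}(\sigma_\lambda(k_{ij}))]$. Lemma \ref{3Bound} and
(\ref{2Limit}) then give
\begin{equation}\label{4Estimate}
\bignorm{[\sigma_\pi(k_{ij})]}_\gamma\,\leq\,\gamma(\pi)^2\,
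\bignorm{[\sigma_\lambda(k_{ij})]}_{M_N(C^*_\lambda(G))}.
\end{equation}
By continuity this holds for all $k_{ij}\in L^1(G)$. The case $N=1$ shows
that $\sigma_\lambda(k)\mapsto\sigma_\pi(k)$ is well defined and extends
to a bounded linear map $w\colon C^*_\lambda(G)\to B(X)$. This map is
multiplicative, because $\sigma_\lambda$ and $\sigma_\pi$ are and
$\sigma_\lambda$ has dense range. By density again, (\ref{4Estimate}) for
arbitrary $N$ means that $\matnorm{w}\leq\gamma(\pi)^2$. Since
$\gamma(w)\leq\matnorm{w}$, the proof is complete.
\end{proof}

\begin{remark}
Gaussian variables entered the argument only through Lemma \ref{2Scalar}
and the equality $\norm{x}_\gamma=\norm{x}$ on $X^1$; the bound
$\norm{x}_\gamma\leq\sum_j\norm{x_j}$ follows from these two facts. They
are precisely the axioms of a Euclidean structure in the sense of Kalton,
Lorist and Weis \cite[Sect. 1.1]{KLW}. Hence Theorem \ref{4Main} holds,
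with the same proof and the same constants, when the Gaussian norms are
replaced by any Euclidean structure on $X$.
\end{remark}

\end{document}
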